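\documentclass[12pt,fleqn]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Uniform Painlev\'e III asymptotics with optimal error\\
for singularly perturbed Laguerre determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We approximate the $n\times n$ Hankel determinant of the weight
$x^\alpha e^{-x-t/x}$, $x>0$, in terms of one Painlev\'e III transcendent and
elementary functions. The relative error is $O((2n+\alpha)^{-2})$, uniformly for
all $t\in(0,\infty)$ and all $\alpha\in[\alpha_0,\infty)$, $\alpha_0>-1$, and this
order is optimal. For bounded $\alpha$ we also obtain an expansion to all orders
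in $(2n+\alpha)^{-2}$. We evaluate the constant in the large-argument asymptotics
of the Painlev\'e III $\tau$-function involved, which settles a problem of Chen
and Chen and corrects the value they proposed. The proofs apply the maximum
principle to the finite-$n$ Painlev\'e equation.
\end{abstract}

\section{Introduction and statement of results}

For $\alpha>-1$ and $t\ge0$, consider the weight
\begin{equation}
 w(x)=x^\alpha e^{-x-t/x},\qquad x\in(0,\infty),
\end{equation}
and its Hankel determinant
\begin{equation}\label{Dn}
 D_n(t)=\det\Big(\int_0^\infty x^{j+k}w(x)\,dx\Big)_{j,k=0}^{n-1}
 =\frac1{n!}\int_{(0,\infty)^n}\prod_{j<k}(x_j-x_k)^2\prod_{j=1}^n w(x_j)\,dx_j .
\end{equation}
In terms of the Barnes $G$-function,
\begin{equation}\label{Dn0}
 D_n(0)=\frac{G(n+1)\,G(n+\alpha+1)}{G(\alpha+1)} .
\end{equation}
The ratio $D_n(t)/D_n(0)$ is the Laplace transform of $\sum_j1/x_j$ in the
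Laguerre unitary ensemble. It occurs in replica field theory \cite{OK} and, for
$\alpha=n$, in the theory of the Wigner time delay \cite{TM}. Chen and Its
\cite{CI} related it to a Painlev\'e III equation for each fixed $n$.

The large-$n$ behavior was studied by Xu, Dai and Zhao \cite{XDZ2}, using their
Riemann--Hilbert analysis in \cite{XDZ1}. For fixed $\alpha>0$ and $d>0$ they
showed that
\begin{equation}\label{old}
 D_n(t)=D_n(0)\exp\Big\{\big(1+O(n^{-1/3})\big)
 \int_0^{2nt}\frac{1-4\alpha^2-8r(\sigma)}{16\sigma}\,d\sigma\Big\}
\end{equation}
uniformly for $t\in(0,d]$, where $sr'(s)$ is a Painlev\'e III transcendent. The
error improves to $O(1/n)$ if $nt$ is bounded. For fixed $t$, however, the
integral has size $n^{2/3}$, so \eqref{old} determines $D_n(t)$ only up to a factor
$\exp O(n^{1/3})$. Atkin, Claeys and Mezzadri \cite{ACM} extended the double
scaling result, in which $nt$ has a finite limit, to $\alpha>-1$ with relative
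error $O(1/n)$. They also treated poles of higher order, which we do not consider.

Chen and Chen \cite{CC} computed formally the large-argument expansion of the
integral in \eqref{old}. They proposed a value for its constant term and left the
rigorous determination open. More recently, Min and Wu \cite{MW} used the Coulomb
fluid approach to derive large-$n$ expansions for fixed $t>0$; these are singular
at $t=0$. When $\alpha$ and $\sqrt t$ are both proportional to $n$, the model is
one-cut regular and belongs to the general theory of such models
\cite{BI,BG}.

In this paper we prove a single formula that covers all these regimes, and the
transitions between them, with an error of optimal order.

\subsection{Statement of results}

Throughout, we write
\begin{equation}
 m=n+\alpha,\qquad \nu=2n+\alpha,\qquad \ve=\nu^{-2},\qquad s=\nu t=e^\tau,
\end{equation}
and $\alpha_\pm=\max(\pm\alpha,0)$. A dot stands for $d/d\tau$, and a function of
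$s$ is also regarded as a function of $\tau$. We first specify the transcendent.

\begin{prop}\label{prop1}
For each $\alpha>-1$, the equation
\begin{equation}\label{P3}
 \ddot u=e^{2u}-\alpha e^u-se^{-u}
\end{equation}
has exactly one real solution $u_0$ on $\mathbb R$ such that $e^{u_0}\ge\alpha$,
$\dot u_0\to\alpha_-$ as $\tau\to-\infty$, and $u_0-\tau/3$ is bounded as
$\tau\to+\infty$. The following integrals converge:
\begin{equation}\label{F0}
 h_0(s)=-\frac12\int_0^s e^{-u_0(\ln\sigma)}\,d\sigma,\qquad
 F_0(s)=\int_0^s h_0(\sigma)\,\frac{d\sigma}{\sigma}.
\end{equation}
\end{prop}

\begin{rmk}
By \eqref{P3}, $y=se^{-u_0}$ solves the Painlev\'e III equation
$y''=y'^2/y-y'/s+y^2/s^2+\alpha/s-1/y$. Theorem~\ref{thm2} below shows that
$e^{F_0}$ is the double scaling limit of $D_n(t)/D_n(0)$. It is therefore the same
function as in \cite{XDZ2,ACM,CC}. In particular,
$h_0=(1-4\alpha^2-8r)/16$ in the notation of \eqref{old}.
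\end{rmk}

Next we introduce two elementary functions. Let $\Lambda$ and $\lambda$ be the
unique roots in $(\alpha_+,\infty)$ of
\begin{equation}\label{roots}
 \Lambda^2(\Lambda-\alpha)=s+\frac{\ve s^2}{\Lambda},\qquad
 \lambda^2(\lambda-\alpha)=s ,
\end{equation}
so that $\Lambda\ge\lambda$, and put $z=t/\Lambda^2$. The first equation is
equivalent to
\begin{equation}\label{zless}
 (1-z)\big(\Lambda(1+z)+\nu\big)=2m,
\end{equation}
whence $0<z<1$. Define
\begin{align}
 \Phi_n(s)={}&(\alpha-\nu z)\Lambda-\frac{1+z^2}4\Lambda^2-\frac34\alpha^2
 +\frac{1-6\alpha^2}{12}\ln\Lambda+\frac{1-6n^2}{12}\ln(1+z)\nonumber\\
 &+\frac{1-6m^2}{12}\ln(1-z)-\frac1{24}\ln\Big(3-\frac{2\alpha}\Lambda+z^2\Big),
 \label{Phin}\\
 \Phi_\infty(s)={}&-\frac98(\lambda-\alpha)^2+\frac{1-6\alpha^2}{12}\ln\lambda
 -\frac1{24}\ln\Big(3-\frac{2\alpha}\lambda\Big).\label{Phiinf}
\end{align}
Our main result is the following.

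\begin{thm}\label{thm1}
For every $\alpha_0>-1$ there is a constant $C$ such that, for all $n\ge1$, all
$\alpha\ge\alpha_0$ and all $t>0$,
\begin{equation}\label{main}
 D_n(t)=D_n(0)\exp\Big\{\frac t2+F_0(s)+\Phi_n(s)-\Phi_\infty(s)+R_n\Big\},
 \qquad |R_n|\le\frac{C}{(2n+\alpha)^2}.
\end{equation}
The order of this bound is optimal, since
$\lim_{t\to\infty}R_n=\frac1{240m^2}+O(m^{-4})$.
\end{thm}

For bounded $\alpha$ and $t$ small compared with $n^2$, the expansion can be
continued to any order.

\begin{thm}\label{thm2}
There are functions $F_j(s)$, $j\ge1$, depending on $\alpha$ but not on $n$, with
the following property. Given an integer $K\ge0$ and $-1<\alpha_0<\alpha_1$, there
is $\delta>0$ such that
\begin{equation}\label{allorders}
 \ln\frac{D_n(t)}{D_n(0)}=\frac t2+\sum_{j=0}^K\frac{F_j(s)}{\nu^{2j}}
 +O\Big(\frac{(1+s)^{(2K+4)/3}}{\nu^{2K+2}}\Big)
\end{equation}
uniformly for $n\ge1$, $\alpha\in[\alpha_0,\alpha_1]$ and $0<t\le\delta\nu^2$. The
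$F_j$ are determined recursively by linear differential equations, and
\begin{equation}\label{F1}
 F_1=-\frac13\big(h_0^2+\dot h_0\big)+\frac{2-\alpha^2}6\,h_0-\frac{\alpha s}{12}.
\end{equation}
\end{thm}

\begin{rmk}
In the range $t\in(0,d]$ of \eqref{old}, the error in \eqref{allorders} is
$O(n^{-(4K+2)/3})$. Already $K=0$ gives
$D_n(t)=D_n(0)e^{t/2+F_0(\nu t)}(1+O(n^{-2/3}))$. The factor $e^{t/2}$ is too small
to be detected by \eqref{old}.
\end{rmk}

When $s$ or $\alpha$ is large, the transcendent can be eliminated. With $\zeta$
the Riemann zeta function, put
\begin{align}
 \kappa(\alpha)&=\ln\frac{G(1+\alpha)}{(2\pi)^{\alpha/2}}+\frac34\alpha^2-\zeta'(-1),\\
 B(m)&=\frac{6m^2-1}{12}\ln m-\frac34m^2+\frac m2\ln2\pi+\zeta'(-1)-\ln G(1+m).
\end{align}
The classical expansion of $G$ \cite[\S5.17]{DLMF} states that
$B(m)=\frac1{240m^2}+O(m^{-4})$ as $m\to\infty$.

\begin{thm}\label{thm3}
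For every $\alpha_0>-1$ there is a constant $C$ such that, if $n\ge1$,
$\alpha\ge\alpha_0$ and $\max(s,\alpha)\ge C$, then
\begin{align}
 &\Big|\ln\frac{D_n(t)}{D_n(0)}-\frac t2-\Phi_n(s)-\kappa(\alpha)-B(m)\Big|
 \le C\Lambda^{-2},\label{elem}\\
 &|F_0(s)-\Phi_\infty(s)-\kappa(\alpha)|\le C\lambda^{-2}.\label{elem0}
\end{align}
\end{thm}

\begin{cor}\label{cor1}
For fixed $\alpha>-1$, as $s\to\infty$,
\begin{equation}\label{larges}
 F_0(s)=-\frac98s^{2/3}+\frac{3\alpha}2s^{1/3}+\frac{1-6\alpha^2}{36}\ln s
 +c_1(\alpha)+O(s^{-1/3}),
\end{equation}
where
\begin{equation}
 c_1(\alpha)=\ln\frac{G(1+\alpha)}{(2\pi)^{\alpha/2}}-\zeta'(-1)-\frac{\ln3}{24}.
\end{equation}
For fixed $t>0$ and $n\to\infty$, $\ln(D_n(t)/D_n(0))-t/2$ is given by the
right-hand side of \eqref{larges} with $s$ replaced by $2nt$.
\end{cor}

\begin{proof}
Insert $\lambda=s^{1/3}+\frac\alpha3+\frac{\alpha^2}9s^{-1/3}+O(s^{-2/3})$ in
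\eqref{elem0}. For the last assertion, use Theorem~\ref{thm2} with $K=0$.
\end{proof}

\begin{rmk}
The value proposed in \cite[Section 4]{CC} is
$c_1=\ln\big(G(1+\alpha)/(2\pi)^{\alpha/2}\big)$. Its dependence on $\alpha$ is
correct, but the term $-\zeta'(-1)-\frac1{24}\ln3\approx0.1196$ must be added.
\end{rmk}

Our method is to write the equation of Chen and Its as a Newton equation in a
convex potential, in which $\ve$ is a regular parameter, and to control the
solution by barriers. Several ingredients have earlier sources. The substitution
leading to Newton's form is of the kind used in the Painlev\'e--Calogero
correspondence \cite{Ta}. Guest and Lin \cite{GL} used the maximum principle for
global solutions of the $tt^*$-Toda equations. The equations \eqref{roots} come from
the Coulomb fluid calculation in \cite{CC}. That scaling by $2n+\alpha$ removes
$1/n$ corrections at the hard edge is known for the smallest eigenvalue; see
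\cite{FT}. Finally, fixing a constant by deformation to the Gaussian ensemble is a
device used, for instance, in \cite{BI}.

In Section~\ref{sec2} we derive the boundary value problem. Section~\ref{sec3}
contains its analysis and the proof of Proposition~\ref{prop1}.
Theorems~\ref{thm3} and~\ref{thm2} are proved in Sections~\ref{sec4}
and~\ref{sec5}. They are combined in Section~\ref{sec6} to prove
Theorem~\ref{thm1}.

We may and do assume that $\alpha_0\le-\frac12$, and we put
$\gamma=1+\alpha_0\in(0,\frac12]$. Unless stated otherwise, constants depend only
on $\alpha_0$. Note that $\nu>1$ and $\nu\le Cm$.

\section{A boundary value problem for the determinant}\label{sec2}

Let $\pi_j$ be the monic orthogonal polynomials for $w$, and let
$H(t)=t\frac d{dt}\ln D_n(t)$. We start from two known identities.

\begin{lem}[Chen and Its \cite{CI}; see also {\cite[Theorem 2 and Lemma 2]{XDZ2}}]
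For $t>0$,
\begin{align}
 &(tH'')^2=(n-\nu H')^2-4(nm+tH'-H)H'(H'-1),\label{sigma}\\
 &H'=\int_0^\infty\frac{\pi_n\pi_{n-1}w}{x}\,dx\Big/\int_0^\infty\pi_{n-1}^2w\,dx .
 \label{Hprime}
\end{align}
\end{lem}

These are stated there for $\alpha>0$. For $t>0$ both sides are real analytic in
$\alpha\in\mathbb R$, so they hold for $\alpha>-1$.

By orthogonality, the numerator in \eqref{Hprime} equals
$\pi_{n-1}(0)\int_0^\infty\pi_nw\,dx/x$. The determinant formula for $\pi_j$ then
gives
\begin{equation}\label{Hdet}
 -H'(t)=\frac{D_{n+1}^{(\alpha-1)}(t)\,D_{n-1}^{(\alpha+1)}(t)}{D_n(t)^2}>0,
\end{equation}
where the superscript indicates the exponent of $x$ in the weight, and $D_0=1$.
Hence we can define $q>0$ and $u<\ln2\nu$ by
\begin{equation}
 H'=-\sinh^2\frac q2,\qquad u=\ln2\nu-q .
\end{equation}
We also put
\begin{equation}
 F=\ln\frac{D_n(t)}{D_n(0)}-\frac t2,\qquad h=\dot F=H-\frac t2 .
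\end{equation}

Now regard $u$, or equivalently $q$, as a free variable. With
$Q=e^{-2q}=\frac14\ve e^{2u}$, define
\begin{align}
 f(u)&=\frac{\nu-\alpha\cosh q}{\sinh q}=\frac{e^u-\alpha(1+Q)}{1-Q},\label{f}\\
 U(u)=U_\ve(u,\tau)&=t\cosh q+\tfrac12f^2=se^{-u}(1+Q)+\tfrac12f^2 .\label{U}
\end{align}
Primes on $f$ and $U$ denote derivatives in $u$. The last expressions make sense
for $\ve=0$, and \eqref{P3} is the equation $\ddot u=U_0'(u)$.

\begin{lem}\label{lem:bvp}
The function $u(\tau)$ satisfies
\begin{equation}\label{newton}
 \ddot u=U'(u),\qquad h=\tfrac14\dot u^2-\tfrac12U(u),\qquad
 \dot h=-\tfrac12se^{-u}(1+Q).
\end{equation}
As $\tau\to+\infty$, $u\to\ln2\nu$. As $\tau\to-\infty$, both $\dot u$ and $f(u)$
tend to $\alpha_-$, while $F$, $h$ and $\dot h$ tend to $0$.
\end{lem}

\begin{proof}
Substitute $x_j=\sqrt t+t^{1/4}y_j$ in \eqref{Dn}. Laplace's method and the
Gaussian unitary partition function give, for fixed $n$ and any real $\alpha$,
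\begin{equation}\label{laplace}
 D_n(t)=(2\pi)^{n/2}2^{-n^2/2}G(n+1)\,t^{(m^2-\alpha^2)/4}e^{-2n\sqrt t}\,(1+o(1)),
 \qquad t\to\infty .
\end{equation}
Thus \eqref{Hdet} is $O(t^{-1/2})$, and $q\to0$ as $t\to\infty$. As $t\to0$,
\eqref{Hdet} tends to $n/\alpha$ if $\alpha>0$, by \eqref{Dn0}. It tends to
$\infty$ if $\alpha\le0$, by monotone convergence. In both cases
$f(u)\to\alpha_-$.

In terms of $h$, with primes denoting $d/dt$, equation \eqref{sigma} reads
\[
 (th'')^2=(\alpha h'+\nu/2)^2-(th'-h)(4h'^2-1).
\]
Inserting $h'=-\frac12\cosh q$ gives the formulas for $h$ and $\dot h$ in
\eqref{newton}. Differentiating the first and comparing with the second yields
$\dot u(\ddot u-U'(u))=0$. Since $u$ is analytic and not constant,
$\ddot u=U'(u)$.

Dominated convergence in \eqref{Dn} shows that $D_n(t)\to D_n(0)$ and
$tD_n',\,t^2D_n''\to0$ as $t\to0$. Hence $F,h,\dot h\to0$, and
\begin{equation}\label{energy}
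 \dot u^2-f(u)^2=4h-4\dot h
\end{equation}
gives $|\dot u|\to\alpha_-$. If $\alpha<0$, then $u\to-\infty$ as
$\tau\to-\infty$, so the limit of $\dot u$ is positive.
\end{proof}

\section{Analysis by the maximum principle}\label{sec3}

We use the maximum principle in the following form.

\begin{lem}\label{lem:max}
Let $y$ be a $C^2$ function on a closed, possibly unbounded, interval.
\begin{itemize}
\item[(a)] Suppose that $\ddot y>0$ wherever $y>0$, that $y\le0$ at finite
endpoints, and that $y\le o(|\tau|)$ at infinite ends. Then $y\le0$.
\item[(b)] Suppose that $\ddot y=cy+g$ with $c(\tau)>0$, and let $\omega>0$ satisfy
$c\omega-\ddot\omega\ge|g|$. If $|y|\le\omega$ at finite endpoints and
$|y|\le\omega+o(|\tau|)$ at infinite ends, then $|y|\le\omega$.
\end{itemize}
\end{lem}

\begin{proof}
On a component of $\{y>0\}$ the function $y$ is strictly convex. This is
impossible on a bounded component, and it forces at least linear growth on an
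unbounded one. This proves (a), and (b) is (a) applied to $\pm y-\omega$.
\end{proof}

We also use the interpolation inequality
\begin{equation}\label{interp}
 \sup|\dot y|\le2L^{-1}\sup|y|+L\sup|\ddot y|,
\end{equation}
valid on any interval of length $L$.

\subsection{The minimum of the potential}

Put $a=n/(\cosh q-1)$ and $b=m/(\cosh q+1)$. Direct calculation gives
\begin{align}
 &f=(a-b)\sinh q,\qquad f'=a+b,\qquad f''=a\coth\tfrac q2+b\tanh\tfrac q2,\label{fab}\\
 &U'=(a^2-b^2-t)\sinh q,\qquad U''=t\cosh q+f'^2+ff'',\label{Uab}\\
 &\alpha=(a+b)-(a-b)\cosh q,\qquad \nu=(a+b)\cosh q-(a-b).\label{alphaab}
\end{align}
As $q$ increases, $a$ decreases and $b/a$ increases. So $a^2-b^2$ decreases from
$\infty$ to $0$ on the range where it is positive. Hence $U'$ has a unique zero
$v=v(\tau)$, and $U'(u)$ has the sign of $u-v$.

At $u=v$ we have $a^2-b^2=t$. Eliminating $\cosh q$ from \eqref{alphaab} shows
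that $a+b=\Lambda$ and $a-b=z\Lambda$ there. Let $q_v=\ln2\nu-v$, and set
\begin{equation}
 \theta=1-\frac\alpha\Lambda=z\cosh q_v,\quad \ell=\tanh q_v,\quad \eta=1-\ell^2,
 \quad N=1+2\theta+z^2 .
\end{equation}
Then $z^2=\eta\theta^2$, and at $u=v$,
\begin{equation}\label{atv}
 t\cosh q=\Lambda^2\theta,\quad f=\Lambda\theta\ell,\quad
 f''=\frac{\Lambda(1+\eta\theta)}\ell,\quad U''=\Lambda^2N,\quad
 e^v=\frac{2s}{\Lambda^2\theta(1+\ell)} .
\end{equation}
Differentiating $U'(v)=0$ and $\Lambda=f'(v)$ with respect to $\tau$, we obtain
\begin{equation}\label{flow}
 \dot v=\frac{\ell\theta}N,\qquad
 \frac{\dot\Lambda}\Lambda=\frac{\theta(1+\eta\theta)}N,\qquad
 \dot\theta=(1-\theta)\frac{\dot\Lambda}\Lambda,\qquad
 \frac{\dot\ell}\ell=-\frac{\eta\theta}N,\qquad
 \frac{\dot\eta}\eta=\frac{2(1-\eta)\theta}N .
\end{equation}
In particular $0<\dot v<\frac12$ and $\Lambda$ is increasing. From now on,
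\[
 \rho=u-v .
\]

\subsection{A priori bounds}

\begin{lem}\label{lem:apriori}
For all $\tau\in\mathbb R$,
\begin{equation}\label{apriori}
 0\le\dot u\le1-\gamma,\qquad f(u)\ge0,\qquad |\rho|\le1+3\Lambda^{-2},
\end{equation}
and $U''\ge\Lambda^2/3$ on the interval $\{f\ge0\}$. Moreover,
\begin{equation}\label{small}
 |\dot h|\le se^{-u}\le C\max(s^\gamma,s).
\end{equation}
\end{lem}

\begin{proof}
Suppose that $\dot u>1-\gamma$ somewhere. Since $\dot u(-\infty)\le1-\gamma$, there
is a point where $\dot u>\frac12$ and $\ddot u>0$, that is, $u>v$. As
$\dot v<\frac12$, both inequalities persist for all larger $\tau$. This contradicts
$u<\ln2\nu$. Likewise, if $\dot u<0$ somewhere, there is a point where $\dot u<0$
and $u<v$. These inequalities persist because $\dot v>0$, contradicting
$u\to\ln2\nu$. Thus $0\le\dot u\le1-\gamma$. Since $f'>0$, it follows that
$f(u)\ge\alpha_-\ge0$.

On $\{f\ge0\}$ we have $U''\ge t\cosh q+f'^2$. To the right of $v$,
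$f'\ge\Lambda$. To the left of $v$, $t\cosh q\ge\Lambda^2\theta$, which suffices if
$\theta\ge\frac13$. If $\theta<\frac13$, then \eqref{alphaab} gives
$f'\ge\alpha>\frac23\Lambda$. So $U''\ge\Lambda^2/3$ in all cases.

We have $|\dot\rho|\le1$. If $|\rho(\tau)|>1$, then $\rho$ keeps its sign on
$[\tau,\tau+1]$, and
\[
 1\ge|\dot u(\tau+1)-\dot u(\tau)|=\int_\tau^{\tau+1}|U'(u)|
 \ge\tfrac13\Lambda(\tau)^2\,(|\rho(\tau)|-1).
\]
This completes \eqref{apriori}. At $s=1$ we have $\Lambda\ge\lambda\ge\frac12$, and
$e^{-v}\le\Lambda^{-1}+\Lambda^{-2}$ by \eqref{atv} and \eqref{roots}. Hence
$u\ge-C$ at $\tau=0$, and \eqref{small} follows from the bounds on $\dot u$.
\end{proof}

\subsection{The limit $n\to\infty$}

\noindent\emph{Proof of Proposition \ref{prop1}.}
Fix $\alpha$ and let $n\to\infty$. Locally uniformly in $\tau$ we have
$\Lambda\to\lambda$, $\theta\to\theta_0:=1-\alpha/\lambda$, $\eta\to0$ and
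$v\to v_0:=\ln\lambda$. By \eqref{flow}, the derivatives of $v$ converge too. By
\eqref{apriori} and \eqref{newton}, a subsequence of the functions $u$ converges in
$C^2_{\rm loc}$ to a solution $u_0$ of \eqref{P3}. This solution satisfies
\begin{equation}\label{apriori0}
 0\le\dot u_0\le1-\gamma,\qquad e^{u_0}\ge\alpha,\qquad
 |u_0-\ln\lambda|\le1+3\lambda^{-2}.
\end{equation}
By \eqref{small} and dominated convergence, the integrals \eqref{F0} converge, and
$h\to h_0$, $F\to F_0$ along the subsequence.

Passing to the limit in \eqref{energy} and \eqref{small} shows that
$\dot u_0^2-(e^{u_0}-\alpha)^2\to0$ as $\tau\to-\infty$. If the monotone function
$u_0$ has a finite limit there, then $\dot u_0$ converges, necessarily to $0$, and
so $e^{u_0}\to\alpha>0$. Otherwise $\alpha\le0$ and $\dot u_0\to|\alpha|$. In
either case $\dot u_0\to\alpha_-$.

Finally, $U_0''=se^{-u}+2e^{2u}-\alpha e^u$ is positive for $e^u\ge\alpha$. So
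Lemma~\ref{lem:max}(a), applied to the difference of two solutions, gives
uniqueness. In particular, the whole sequence converges.\hfill$\square$

\medskip
Estimates that are uniform in $n$ therefore hold also for $\ve=0$, with
$\Lambda=\lambda$, $\eta=0$ and $\ell=1$. We mark the limiting quantities with the
subscript $0$; for example, $\rho_0=u_0-v_0$.

\subsection{Sharp bounds for large $s$ or large $\alpha$}

Given constants $A$ and $s_*$, let
\[
 I=\mathbb R,\ \ \chi=0\quad\text{if }\alpha\ge A;\qquad\quad
 I=[\ln s_*,\infty),\ \ \chi=1/s\quad\text{if }\alpha<A,
\]
and define $k=\ell\theta|1-\theta|+\ell\theta\eta+\ell\chi$.

\begin{lem}\label{lem:sharp}
Fix $\delta_0\in(0,\frac12]$. There are $A$, $s_*$ and $C$, depending only on
$\delta_0$, such that on $I$ we have $\lambda\ge1$, $|\rho|\le\delta_0\ell$, and
\begin{equation}\label{sharp}
 |\ddot v|+\Lambda^2|\rho|+\Lambda|\dot\rho|\le Ck,\qquad k\le C\ell\theta,\qquad
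 \int_Ik\,d\tau\le C .
\end{equation}
Moreover, $U''\le C\Lambda^2$ between $v$ and $u$.
\end{lem}

\begin{proof}
Where $\Lambda\ge1$, the point $(\theta,\eta)$ lies in $[0,2]\times[0,1]$. By
\eqref{flow}, it solves an autonomous system that is smooth on this rectangle. The
logarithmic derivatives of $\Lambda$, $\theta$, $|1-\theta|=|\alpha|/\Lambda$,
$\eta$, $\ell$ and $\chi$ are smooth functions of $(\theta,\eta)$; we ignore
factors that vanish identically. Consequently $\omega=k\Lambda^{-2}$ satisfies
\[
 |\dot\omega|+|\ddot\omega|\le C_1\omega
\]
with an absolute constant $C_1\ge1$. Differentiating $\dot v=\ell\theta/N$ gives
$|\ddot v|\le Ck$. Also $k\le C(|\dot\theta|+|\dot\ell|)+\chi$, and $\theta$, $\ell$
are monotone, so $\int_Ik\le C$ once $\lambda\ge1$ on $I$ and $s_*\ge1$.

Take $A=\sqrt{6C_1}$, and take $s_*\ge1$ so large that $\lambda\ge2A$ for
$s\ge s_*$. Then $\Lambda\ge\lambda\ge A$ on $I$. If $\alpha<A$, then
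$\theta\ge\frac12$ on $I$. Thus $k\le C\ell\theta$ in both cases. By
Lemma~\ref{lem:apriori}, $\rho$ is bounded on $I$ and
\begin{equation}\label{rhoeq}
 \ddot\rho=c\rho-\ddot v,\qquad c=\int_0^1U''(v+\sigma\rho)\,d\sigma\ge\Lambda^2/3 .
\end{equation}
It follows that $c\omega-\ddot\omega\ge k/6$. At the finite endpoint, if there is
one, $\Lambda\le C$ and $\cosh q_v-1=n/a\ge1/\Lambda$, so $\omega\ge1/C$ there.
Lemma~\ref{lem:max}(b) now gives $|\rho|\le Ck\Lambda^{-2}\le C\ell\Lambda^{-2}$.

These bounds remain true, with the same constants, when $A$ and $s_*$ are
increased. We increase them until $|\rho|\le\delta_0\ell$. Between $v$ and $u$ we
then have $|q-q_v|\le\frac12\min(1,q_v)$, so $a$, $b$, $\cosh q$ and $\sinh q$ are
comparable to their values at $v$. By \eqref{fab} and \eqref{atv},
\[
 f'\le C\Lambda,\qquad f\le C\Lambda\ell,\qquad f''\le C\Lambda/\ell,\qquad
 t\cosh q\le C\Lambda^2 .
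\]
Hence $U''\le C\Lambda^2$ there, and $|\ddot\rho|\le Ck$ by \eqref{rhoeq}. Finally,
$k$ and $\Lambda$ change by bounded factors on $[\tau,\tau+1/\Lambda(\tau)]$, so
\eqref{interp} gives $|\dot\rho|\le Ck/\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec4}

We first collect the properties of $\Phi_n$. Put $E_n=F-\Phi_n$ and
$E_\infty=F_0-\Phi_\infty$.

\begin{lem}\label{lem:Phi}
\begin{itemize}
\item[(a)] $\dot\Phi_n=\frac14\dot v^2-\frac12U(v)$.
\item[(b)] $E_n\to\kappa(\alpha)+B(m)$ as $t\to\infty$.
\item[(c)] If $\alpha\in[\alpha_0,\alpha_1]$ and $0<s\le s_1$, then
$|\Phi_n-\Phi_\infty|\le C\ve$, with $C=C(\alpha_0,\alpha_1,s_1)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Write $\Phi_n=\Phi^{(0)}+\Phi^{(1)}$ with
$\Phi^{(1)}=\frac1{12}\ln\big(\Lambda(1-z^2)\big)-\frac1{24}\ln N$. From
\eqref{alphaab} and \eqref{flow},
\begin{align*}
 &\alpha=\Lambda(1-\theta),\quad 2nz=\Lambda(\theta-z)(1+z),\quad
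 2mz=\Lambda(\theta+z)(1-z),\\
 &\nu z=\Lambda(\theta-z^2),\quad N\dot\Lambda=\Lambda(\theta+z^2),\quad
 N\dot z=z(1-z^2).
\end{align*}
In $\Phi^{(0)}$, differentiate separately the terms in $\Lambda$, the terms in
$z\Lambda$, and the logarithms of $1\pm z$. This gives
\begin{align*}
 4N\Lambda^{-2}\dot\Phi^{(0)}
 &=-2\theta^2(\theta+z^2)-2(1+\theta)(2\theta-z^2)+(1-z^2)(2\theta-\theta^2-z^2)\\
 &=-N(2\theta+\theta^2-z^2).
\end{align*}
Similarly,
\[
 12N^2\dot\Phi^{(1)}=N(\theta-z^2)-(1-\theta)(\theta+z^2)-z^2(1-z^2)=3(\theta^2-z^2).
\]
Since $\theta^2-z^2=\ell^2\theta^2$, formulas \eqref{atv} and \eqref{flow} show that
$\dot\Phi^{(0)}=-\frac12U(v)$ and $\dot\Phi^{(1)}=\frac14\dot v^2$.

(b) As $t\to\infty$ we have $q_v\to0$. So, at $u=v$, $\Lambda(1-z)=2b\to m$ and
$a=\sqrt t+o(1)$, while $z\to1$ and $N\to4$. Also
\[
 \tfrac t2+(\alpha-\nu z)\Lambda-\tfrac14(1+z^2)\Lambda^2=-2na+2mb-b^2 .
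\]
Therefore
\[
 \frac t2+\Phi_n=-2n\sqrt t+\frac{m^2-\alpha^2}4(3+\ln t)+\frac{1-6m^2}{12}\ln m
 -\frac{n^2}2\ln2+o(1).
\]
Comparison with \eqref{laplace} and \eqref{Dn0} proves (b).

(c) Here $\Lambda$ and $s/\Lambda\le\lambda(\lambda-\alpha)$ are bounded. On
$x>\alpha_+$, the derivative of $\ln(x^2(x-\alpha))$ with respect to $\ln x$ is at
least $2$. So \eqref{roots} gives
\[
 \Lambda=\lambda(1+O(\ve)),\qquad \nu z=s/\Lambda^2=(\lambda-\alpha)(1+O(\ve)).
\]
It follows that $z^2=O(\ve)$ and $\ln N=\ln(3-2\alpha/\lambda)+O(\ve)$. By
\eqref{zless}, $1-z\ge1/C$. Hence
\begin{align*}
 -\frac{n^2}2\ln(1+z)-\frac{m^2}2\ln(1-z)
 &=-\frac{\nu^2+\alpha^2}8\ln(1-z^2)+\frac{\nu\alpha}4\ln\frac{1+z}{1-z}\\
 &=\frac{(\lambda-\alpha)^2}8+\frac{\alpha(\lambda-\alpha)}2+O(\ve).
\end{align*}
Substituting these in \eqref{Phin} gives $\Phi_\infty+O(\ve)$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm3}.}
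Let $W_\ve(y)=U(v+y)-U(v)$. By \eqref{newton} and Lemma~\ref{lem:Phi}(a),
$2\dot E_n=\dot v\dot\rho+\frac12\dot\rho^2-W_\ve(\rho)$. Equivalently,
\begin{equation}\label{J}
 \frac d{d\tau}\big(2E_n-\dot v\rho\big)=J,\qquad
 J=\tfrac12\dot\rho^2-\ddot v\rho-W_\ve(\rho).
\end{equation}
On $I$, Lemma~\ref{lem:sharp} and \eqref{flow} give $|\dot v\rho|\le C\Lambda^{-2}$
and
\[
 |J|\le Ck^2\Lambda^{-2}\le C\theta\Lambda^{-2}\le C\Lambda^{-3}\dot\Lambda .
\]
Integrate \eqref{J} from $\tau$ to $+\infty$ and use Lemma~\ref{lem:Phi}(b). This
proves \eqref{elem} for all $\tau\in I$. Now let $n\to\infty$ with $s$ and $\alpha$
fixed. Since $F\to F_0$, $\Phi_n\to\Phi_\infty$ and $B(m)\to0$, we obtain
\eqref{elem0} for all $\tau\in I$.\hfill$\square$

\section{Proof of Theorem \ref{thm2}}\label{sec5}

In this section $\alpha\in[\alpha_0,\alpha_1]$, and constants may depend also on
$\alpha_1$ and $K$. Put
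\[
 X=e^{u_0},\qquad S=(1+s)^{2/3},\qquad c_0=U_0''(u_0),\qquad
 M(u)=se^{-u}+e^{2u}+|\alpha|e^u .
\]
For $e^u\ge\alpha$ we have $\frac12M\le U_0''\le2M$. Also
$c_0\ge s/X+X^2\ge s^{2/3}$. By \eqref{apriori0} and \eqref{small},
\begin{equation}\label{Xbounds}
 X^2\le CS,\qquad s/X\le C\min(s^\gamma,1)\,S .
\end{equation}

\medskip\noindent\textbf{The formal expansion.}
From \eqref{f} and \eqref{U},
\begin{equation}\label{Uprime}
 U_\ve'(u)=-se^{-u}(1-Q)
 +\frac{e^u(e^u-\alpha-\alpha Q)(1+Q-\ve\alpha e^u)}{(1-Q)^3}.
\end{equation}
Hence, for every $L$ there is $\delta_L>0$ such that
\[
 \mathcal N(y,\ve)=U_\ve'(u_0+y)-U_0'(u_0)-c_0y
\]
is holomorphic and $O(c_0)$ for complex $|y|\le L$, $|\ve|\le\delta_L/S$. The
coefficient of $y^i\ve^j$ in $\mathcal N$ is therefore $O(c_0S^j)$, and it vanishes
for $j=0$, $i\le1$.

With $\mathcal L=d^2/d\tau^2-c_0$, the function $y=u-u_0$ solves
$\mathcal Ly=\mathcal N(y,\ve)$. Substituting $y=\sum_{j\ge1}\ve^ju_j$ leads to
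\begin{equation}\label{uj}
 \mathcal Lu_j=g_j,\qquad g_j=\text{the coefficient of $\ve^j$ in }
 \mathcal N\Big(\sum_{1\le i<j}\ve^iu_i,\ve\Big).
\end{equation}

As barriers we use $\omega_j=C_j+s^{2j/3}$, $j\ge1$, which are comparable to $S^j$.
For any given $\sigma>0$, a large enough $C_j$ ensures
\begin{equation}\label{barrier}
 \ddot\omega_j=(2j/3)^2s^{2j/3}\le\sigma s^{2/3}\omega_j\le\sigma c_0\omega_j .
\end{equation}
We claim that \eqref{uj} has a unique solution $u_j=O(S^j)$. By induction,
$g_j=O(c_0S^j)$. By Lemma~\ref{lem:max}(b), the solution on $[-T,T]$ with zero
boundary values is bounded by $C\omega_j$, independently of $T$. A subsequence
converges as $T\to\infty$, which proves existence. The same lemma bounds any
$O(S^j)$ solution of $\mathcal Ly=0$ by every positive multiple of $\omega_{j+1}$,
which proves uniqueness.

By \eqref{newton},
\begin{equation}\label{Fddot}
 \ddot F=-\frac s{2X}\Big(e^{-y}+\frac\ve4X^2e^y\Big).
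\end{equation}
Let $\ddot F_j$ be the coefficient of $\ve^j$ obtained by inserting the formal
series for $y$ on the right. It is $O(S^js/X)$, so by \eqref{Xbounds} we can define
$F_j$ by integrating twice from $-\infty$. For $j=0$ this agrees with \eqref{F0}.

\medskip\noindent\textbf{The remainder.}
For bounded $n$, the variable $s$ is bounded in the range considered, and
\eqref{allorders} follows from \eqref{small}. So let $n$ be large. We work on the
half-line $I'=\{\ve S\le\delta'\}$ with $\delta'\le1$ small, and we may assume that
it contains $\{s\le1\}$.

We first show that $|y|\le L$ on $I'$, with $L$ independent of $\delta'$. For
$s\ge1$ and $\ve S\le1$, formulas \eqref{roots} and \eqref{atv} show that $\Lambda$,
$\lambda$ and $e^v$ are all comparable to $s^{1/3}$. The bound then follows from
\eqref{apriori} and \eqref{apriori0}. For $s\le1$ we write
\begin{equation}\label{split}
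 \ddot y=[U_0'(u)-U_0'(u_0)]+[U_\ve'(u)-U_0'(u)].
\end{equation}
There $u\le C$ by monotonicity, so the second bracket is $O(\ve M(u))$ by
\eqref{Uprime}. Since $f(u)\ge0$, we have $e^u\ge\alpha$. So the first bracket has
the sign of $y$, and its modulus is at least $M(u)/(2e^2)$ when $|y|\ge1$. Thus, for
large $n$, $\ddot y$ has the sign of $y$ wherever $|y|\ge1$. As $\dot y\to0$ at
$-\infty$, Lemma~\ref{lem:max}(a) gives $|y|\le\max(1,|y|_{s=1})$ for $s\le1$.

Now fix $\delta'\le\frac12\delta_{L+1}$ so small that
$\sum_{j=1}^K|\ve^ju_j|\le1$ for $|\ve|\le2\delta'/S$. We claim that on $I'$,
\begin{equation}\label{yK}
 y_p:=y-\sum_{j=1}^p\ve^ju_j=O\big((\ve S)^{p+1}\big),\qquad p=0,\dots,K .
\end{equation}
This holds at the right endpoint of $I'$, where $\ve S=\delta'$, and each $y_p$ is
bounded at $-\infty$.

For $p=0$, equation \eqref{split} has the form $\ddot y=cy+O(c_0\ve S)$ with
$c\ge c_0/C$. So \eqref{yK} follows from Lemma~\ref{lem:max}(b) and
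\eqref{barrier}, with a multiple of $\ve\omega_1$ as barrier. Suppose that it holds
for $p-1$. Since $|\partial_y\mathcal N|\le Cc_0(|y|+\ve S)$, Cauchy's estimates give
\[
 \mathcal N(y,\ve)=\mathcal N\Big(\sum_{j=1}^{p-1}\ve^ju_j,\ve\Big)
 +O\big(c_0(\ve S)^{p+1}\big)=\sum_{j=1}^p\ve^jg_j+O\big(c_0(\ve S)^{p+1}\big).
\]
Thus $\mathcal Ly_p=O(c_0(\ve S)^{p+1})$, and a multiple of $\ve^{p+1}\omega_{p+1}$
is a barrier. This proves \eqref{yK}.

Inserting \eqref{yK} in \eqref{Fddot} and using \eqref{Xbounds}, we obtain
\[
 \ddot F-\sum_{j=0}^K\ve^j\ddot F_j=O\big(\ve^{K+1}\min(s^\gamma,1)S^{K+2}\big).
\]
Two integrations from $-\infty$ give \eqref{allorders} on $I'$. For small $\delta$
and large $n$, $I'$ contains the range $t\le\delta\nu^2$.

\medskip\noindent\textbf{The first correction.}
By \eqref{Uprime}, $g_1=\frac14sX+X^4-\frac94\alpha X^3+\alpha^2X^2$. Put
\[
 Z=4h_0-2\dot u_0+\alpha^2=\dot u_0^2-2\dot u_0-2s/X-X^2+2\alpha X,
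\]
so that $\dot Z=-2(X^2-\alpha X)$. From \eqref{P3} we find
\begin{align*}
 &\mathcal LX=X\dot u_0^2-X^3-2s,\qquad
 \mathcal L(X^2)=4X^2\dot u_0^2-\alpha X^3-3sX,\\
 &\mathcal L\big[(1-\dot u_0)Z\big]
 =(2X^2-\alpha X)\dot u_0^2+2\alpha s+6X^4-13\alpha X^3+6\alpha^2X^2 .
\end{align*}
Hence $\frac1{12}(2\alpha X-X^2)+\frac16(1-\dot u_0)Z$ solves $\mathcal Lu_1=g_1$.
It is $O(S)$, so it equals $u_1$. By \eqref{Fddot},
$\ddot F_1=\frac s{2X}(u_1-\frac14X^2)$. Using $\dot h_0=-s/(2X)$ and \eqref{P3},
one checks that the right-hand side of \eqref{F1} has this second derivative. It
also vanishes at $-\infty$ together with its first derivative. This proves
\eqref{F1}, and with it Theorem~\ref{thm2}.\hfill$\square$

\section{Proof of Theorem \ref{thm1}}\label{sec6}

By definition, $R_n=E_n-E_\infty$. Theorem~\ref{thm3} shows that $R_n\to B(m)$ as
$t\to\infty$, which is the assertion about optimality. It remains to prove that
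$|R_n|\le C\ve$.

\medskip\noindent\textbf{Rescaling the potential.}
Put $\xi=\ve\lambda^2$. Since $s=\lambda^3\theta_0$ and
$\alpha=\lambda(1-\theta_0)$, we have
$U_\ve(v_0+y,\tau)=\lambda^2\,\mathcal U(y,\theta_0,\xi)$, where
\[
 \mathcal U=\theta_0e^{-y}(1+Q)
 +\frac12\Big(\frac{e^y-(1-\theta_0)(1+Q)}{1-Q}\Big)^2,\qquad Q=\tfrac14\xi e^{2y}.
\]
At $y=\xi=0$ we have $\mathcal U_y=0$ and $\mathcal U_{yy}=1+2\theta_0$. By the
implicit function theorem and compactness, there is an absolute constant
$\delta_0\in(0,\frac12]$ with the following property. For $\theta_0\in[0,2]$,
$0\le\xi\le\delta_0^2$ and $|y|\le\delta_0$,
\begin{equation}\label{IFT}
 v=v_0+\xi\,\psi(\theta_0,\xi),\qquad
 W_\ve(y)=\lambda^2y^2\,\mathcal W(y,\theta_0,\xi),\qquad
 W_\ve''(y)\ge\tfrac12\lambda^2,
\end{equation}
where $\psi$ and $\mathcal W$ are smooth on this compact set. By \eqref{flow} with
$\eta=0$,
\[
 \dot\theta_0=\frac{\theta_0(1-\theta_0)}{1+2\theta_0},\qquad
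 \dot\xi=\frac{2\theta_0\,\xi}{1+2\theta_0}.
\]
Therefore
\begin{equation}\label{vdiff}
 |v-v_0|+|\dot v-\dot v_0|+|\ddot v-\ddot v_0|\le C\xi .
\end{equation}
We apply Lemma~\ref{lem:sharp} with this $\delta_0$. This fixes $A$, $s_*$ and $I$,
and we treat three ranges in turn.

\medskip\noindent\textbf{The range $\tau\notin I$.}
Here $\alpha<A$ and $s<s_*$. We have $F-F_0=O(\ve)$, by Theorem~\ref{thm2} with
$K=0$ for large $n$, and by \eqref{small} for bounded $n$. Together with
Lemma~\ref{lem:Phi}(c), this gives $R_n=O(\ve)$.

\medskip\noindent\textbf{The range $\tau\in I$, $\lambda\ge\delta_0\nu/e$.}
The bounds \eqref{elem} and \eqref{elem0} were proved on all of $I$. Since
$\Lambda\ge\lambda$ and $\nu\le Cm$, they give
\[
 |R_n|\le|B(m)|+C\lambda^{-2}\le C\ve .
\]

\medskip\noindent\textbf{The remaining range.}
Let $I_1=\{\tau\in I:\lambda\le\delta_0\nu\}$, and let $\tau_1$ be its right
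endpoint. Since $0<\dot\lambda/\lambda<\frac12$, the previous case covers $I_1$ if
its length is at most $1$. So assume that it is longer.

Put $\Delta=\rho-\rho_0$. Since $\ddot\rho=W_\ve'(\rho)-\ddot v$, we have
\[
 \ddot\Delta=[W_\ve'(\rho)-W_\ve'(\rho_0)]+[W_\ve'(\rho_0)-W_0'(\rho_0)]
 -(\ddot v-\ddot v_0).
\]
By \eqref{IFT}, the second bracket is $O(\lambda^2\xi|\rho_0|)$, which is $O(\xi)$
by \eqref{sharp}. With \eqref{vdiff}, this gives
\begin{equation}\label{Delta}
 \ddot\Delta=c\Delta+O(\ve\lambda^2),\qquad \tfrac12\lambda^2\le c\le C\lambda^2,
 \qquad\tau\in I_1 .
\end{equation}
At $\tau_1$ we have $|\Delta|\le C\lambda^{-2}\le C\ve$ by \eqref{sharp}. If
$\alpha\ge A$, then $\Delta$ is bounded at $-\infty$. If $\alpha<A$, then
$\Delta=O(\ve)$ at $s=s_*$. Indeed, for large $n$ this follows from \eqref{yK} with
$p=0$ and \eqref{vdiff}, and for bounded $n$ it is trivial.
Lemma~\ref{lem:max}(b), with a constant barrier, now gives the first of the bounds
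\[
 |\Delta|\le C\ve,\qquad |\dot\Delta|\le C\ve\lambda\qquad\text{on }I_1 .
\]
The second follows from \eqref{Delta} and \eqref{interp} with $L=1/\lambda$.

We now compare \eqref{J} with its limiting form
$\frac d{d\tau}(2E_\infty-\dot v_0\rho_0)=J_0$. By \eqref{IFT}, \eqref{vdiff} and
\eqref{sharp}, the last applied to both $\rho$ and $\rho_0$,
\begin{align*}
 |J-J_0|\le{}&|\dot\Delta|(|\dot\rho|+|\dot\rho_0|)+|\ddot v||\Delta|
 +|\ddot v-\ddot v_0||\rho_0|\\
 &+C\lambda^2|\Delta|(|\rho|+|\rho_0|)+C\lambda^2\xi\rho_0^2
 \ \le\ C\ve\,(k+k_0).
\end{align*}
Likewise $|\dot v\rho-\dot v_0\rho_0|\le|\Delta|+C\xi|\rho_0|\le C\ve$. The
integrals of $k$ and $k_0$ over $I$ are bounded. Integrating from $\tau$ to
$\tau_1$, we conclude that
\[
 |R_n(\tau)-R_n(\tau_1)|\le C\ve,\qquad\tau\in I_1 .
\]
Since $R_n(\tau_1)=O(\ve)$ by the previous case, Theorem~\ref{thm1} is
proved.\hfill$\square$

\end{document}
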